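# A normalized Ricci flow on manifolds with boundary towards Poincaré–Einstein metrics, and the Yamabe flow of the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normalized Ricci flow on a compact manifold of dimension $n\ge3$, with the conformal class of the boundary fixed and its mean curvature prescribed. Let $g_+$ be a strictly stable Poincaré–Einstein metric. When the mean curvature tends to $n-1$ and satisfies an explicit condition, we show that every solution starting near a large compact piece of $g_+$ exists for all time and converges in the interior to a complete metric isometric to $g_+$. No symmetry is assumed. The mechanism is that the boundary metric follows the Yamabe flow. For a conformal infinity of negative Yamabe type, the constant mean curvature $n-1$ suffices. For positive type, an explicit threshold separates convergence from a shrinking of the boundary.

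## 1. Introduction

Let $\overline M$ be a compact manifold of dimension $n=m+1$ with interior $M$. For a metric $g$, we write $g^T$ for the induced metric on $\partial M$, $H_g$ for the trace of the second fundamental form with respect to the outer normal, and $E_g=\mathrm{Ric}_g+mg$. We consider the problem
$$\partial_tg=-2E_g\quad\text{in }\overline M,\tag{1.1}$$
$$[g^T]=[\gamma],\qquad H_g=m\psi(t)\quad\text{on }\partial M,\tag{1.2}$$
$$g|_{t=0}=g_0.\tag{1.3}$$

Ricci flow with boundary was studied on surfaces in [Br, CM] and in higher dimensions in [Sh, Pu, Ch]. Anderson [An] introduced the conditions (1.2) for the Einstein equation. Gianniotis [Gi] proved short time existence and a continuation criterion for the flow.

For $n=2$, G. Li [L1] proved convergence to the complete hyperbolic metric on $M$ for a large class of data. He showed that the natural condition $\psi\to1$ is not sufficient, and asked which functions $\psi\to1$ give convergence. For $n\ge3$, he posed in [L2] the problem of choosing the data so that the flow converges to a Poincaré–Einstein metric. In [L2, L3] he treated rotationally symmetric flows starting from a geodesic ball of constant negative curvature. For flows of complete metrics, stability of hyperbolic and Poincaré–Einstein metrics is studied in [LY, SSS, Bam, Bah, QSW, KY].

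In this paper we solve Li's problem for all strictly stable Poincaré–Einstein metrics, with a whole neighborhood of initial data and an explicit criterion on $\psi\to1$.

Let $(X^n,g_+)$, $n\ge3$, be Poincaré–Einstein. This means that $E_{g_+}=0$ and that $g_+$ is $C^2$ conformally compact with smooth conformal infinity $(\Sigma,[\gamma])$. Fix any smooth representative $\gamma$. By [CDLS], outside a compact set,
$$g_+=dr^2+e^{2r}\gamma_r\quad\text{on }(r_0,\infty)\times\Sigma,$$
where $\gamma_r-\gamma=O(e^{-2r})$ with all derivatives. Extend $r$ smoothly to $X$.

Let $L=\nabla^*\nabla-2\mathring{R}=\Delta_L+2m$, where $\Delta_L$ is the Lichnerowicz Laplacian. We call $g_+$ *strictly stable* if the $L^2$ spectrum of $L$ has a positive lower bound. Negative sectional curvature is sufficient, by Koiso's Bochner formula [Be, §12.H]. Thus convex cocompact hyperbolic metrics are strictly stable, and so are the Graham–Lee metrics [GL] near the hyperbolic metric.

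Fix $\mu\in(0,1]$ and a smooth function $q$ on $[0,\infty)$ with $|q^{(j)}(\theta)|\le C_j(1+\theta)^{-1-j}$ for all $j\ge0$. For large $\rho$ we take
$$\overline M=\{r\le\log\rho\}\subset X,\qquad \psi(t)=1+\rho^{-2}q(\theta),\qquad\theta=t/\rho^2,$$
and identify $\partial M$ with $\Sigma$. A smooth metric $g_0$ on $\overline M$ is *$(\epsilon,\rho)$-admissible* if it satisfies (1.2) at $t=0$ and
$$\sum_{j\le3}|\nabla^j(g_0-g_+)|_{g_+}\le\epsilon e^{-\mu r}.$$

Define
$$\kappa=\tfrac12\big(\sqrt{m^2+8m}-m\big)\in(1,2),\qquad\alpha=\kappa+2m,$$
$$Q(\theta)=\exp\Big(2\alpha\int_0^\theta q\Big),\qquad\vartheta(\theta)=\frac{\alpha}{m(m-1)}\int_0^\theta Q^{-1}.$$
Note that $\kappa^2+m\kappa=2m$ and $\alpha=(m-1)\kappa/(\kappa-1)$. Let $\gamma^Y(\vartheta)$, $0\le\vartheta<\Theta\le\infty$, be the maximal solution of the Yamabe flow $\partial_\vartheta\gamma^Y=-R(\gamma^Y)\gamma^Y$ with $\gamma^Y(0)=\gamma$. Put
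$$\bar\gamma(t)=\rho^2Q(\theta)\,\gamma^Y(\vartheta(\theta)).$$
We say that $[\gamma]$ has *negative type* if each component of $\Sigma$ has negative Yamabe constant (negative Euler characteristic if $m=2$).

Our first result describes the boundary metric.

**Theorem 1.1.** *Let $g_+$ be strictly stable and $\theta_1\in(0,\infty]$. Assume that $[\gamma]$ has negative type or that $\vartheta(\theta_1)<\Theta$. For each $\delta>0$ there are $\epsilon,\rho_0>0$ with the following property. If $\rho\ge\rho_0$ and $g_0$ is $(\epsilon,\rho)$-admissible, then the solution of (1.1)–(1.3) exists for $t<\rho^2\theta_1$, and*
$$e^{-\delta}\bar\gamma(t)\le g^T(t)\le e^{\delta}\bar\gamma(t).$$

Our main result is the following.

**Theorem 1.2.** *Let $g_+$ be strictly stable. Assume that $[\gamma]$ has negative type, or that*
$$\frac{\alpha}{m(m-1)}\int_0^\infty\exp\Big(-2\alpha\int_0^\theta q\Big)\,d\theta<\Theta.\tag{1.4}$$
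*Then there are $\epsilon,\rho_0>0$ with the following property. If $\rho\ge\rho_0$ and $g_0$ is $(\epsilon,\rho)$-admissible, then the solution of (1.1)–(1.3) exists for all time and converges in $C^\infty_{\rm loc}(M)$ to $F_\infty^*g_+$, where $F_\infty:M\to X$ is a diffeomorphism.*

**Corollary 1.3.** *Let $g_+$ be strictly stable and $[\gamma]$ of negative type. Then Theorem 1.2 applies to the constant mean curvature $H\equiv n-1$. Moreover, $t^{-1}g^T(t)$ converges uniformly to the metric in $[\gamma]$ of constant scalar curvature $-m(m-1)/\alpha$.*

For example, take a convex cocompact hyperbolic $3$-manifold whose boundary components have genus at least two. The flow with $H\equiv2$ recovers the complete hyperbolic metric and uniformizes the conformal boundary at the same time.

**Remark 1.1.** The number $\epsilon$ does not depend on $\rho$. Admissible metrics exist for all large $\rho$. To obtain one, use a cutoff to replace $\gamma_r$ near $\partial M$ by $\big(1+2(\psi(0)-1)(r-\log\rho)\big)\gamma$. This changes $g_+$ by $O(\rho^{-2})$ in a collar of unit width.

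**Remark 1.2.** Suppose the reverse strict inequality holds in (1.4). Then $\Theta<\infty$, and the volume of a component of $(\Sigma,\gamma^Y)$ tends to zero as $\vartheta\to\Theta$ [H1, Ye]. By Theorem 1.1, for small $\epsilon$ and large $\rho$, that component of $\partial M$ loses an arbitrarily large fraction of its volume.

In particular, consider positive Yamabe type and $\psi=1+c/(t+\theta_0\rho^2)$. The critical coefficient is
$$c_*=\frac1{2\alpha}=\frac{1}{3m+\sqrt{m^2+8m}}.$$
If $c>c_*$, then (1.4) holds for small $\theta_0>0$. If $c\le c_*$, the boundary shrinks for every $\theta_0>0$.

Two difficulties must be overcome. For $n\ge3$ the flow is a system, and the comparison principle of [L1] is unavailable. Also, all horospheres have the same mean curvature, so the linearized problem has a neutral mode, along which the solution moves an infinite distance.

We regard the flow as a free boundary problem in $X$, using the harmonic map form of DeTurck's trick [H2, §6]. A Liouville theorem shows that there is at most one neutral mode. The Gauss equation and two weighted integrations show that its amplitude obeys the Yamabe flow, up to terms that we remove with a corrector as in homogenization theory. A blow-up argument then closes the estimates.

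The stationary analogue of Theorem 1.1 is the relation between constant mean curvature hypersurfaces near infinity and the Yamabe problem, due to Mazzeo and Pacard [MP]. The role of the boundary conformal factor as a dynamical variable under (1.2) also appears in the physics literature [LSW, AAGM].

Section 2 sets up the gauge and Section 3 proves the Liouville theorems. Section 4 studies the boundary metric. Theorems 1.1 and 1.2 are proved in Sections 5 and 6, and Section 7 lists open problems.

## 2. The gauge and the linearized equations

We fix $g_+,\gamma,q,\mu,\theta_1$ as in Theorem 1.1 and put $T_1=\rho^2\theta_1$. Constants $C$ depend only on these fixed data.

### The comparison flow and the scales

For a function $\varphi$ on $\Sigma$, put $\Delta_\varphi=e^{-2\varphi}\Delta_\gamma$. Write $\bar\gamma=e^{2\bar\varphi}\gamma$. Then $\bar\varphi_t=\mathcal Y(\bar\varphi)$, where
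$$\begin{aligned}\mathcal Y(\varphi)&=\alpha\Big(\psi-1-\frac{R(e^{2\varphi}\gamma)}{2m(m-1)}\Big)\\&=\alpha(\psi-1)+\frac\alpha m\Big(\Delta_\varphi\varphi+\frac{m-2}2e^{-2\varphi}|d\varphi|_\gamma^2-\frac{e^{-2\varphi}R(\gamma)}{2(m-1)}\Big).\end{aligned}\tag{2.1}$$
Let $\bar r(t)$ be the mean of $\bar\varphi(\cdot,t)$ over $(\Sigma,\gamma)$.

**Lemma 2.1.** *There is $\Lambda\ge1$ such that, for $t<T_1$, $j\ge1$ and $k\ge0$,*
$$C^{-1}(1+\theta)\le\rho^{-2}e^{2\bar r}\le C(1+\theta)^\Lambda,\qquad\int_0^{T_1}\max_\Sigma R(\bar\gamma)_+\,dt\le C,$$
$$\|\bar\varphi-\bar r\|_{C^k(\gamma)}\le C_k,\qquad\|\partial_t^j\bar\varphi\|_{C^k(\gamma)}\le C_{j,k}(\rho^2+t)^{-j}.$$

*Proof.* The functions $Q^{\pm1}$ grow at most polynomially, and $Q$ changes by a bounded factor on each interval $[\theta/2,\theta]$. Hence $Q(1+\vartheta)$ lies between $C^{-1}(1+\theta)$ and $C(1+\theta)^\Lambda$.

The metrics $\gamma^Y(\vartheta)/(1+\vartheta)$ that occur form a precompact family of smooth metrics. This is clear if $\vartheta(\theta_1)<\Theta$. For negative type, they converge smoothly as $\vartheta\to\infty$ to the metric of scalar curvature $-1$, by [H1] for $m=2$ and [Ye] for $m\ge3$. This proves the first and third estimates.

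The second follows because $R(\bar\gamma)\,dt$ is a positive constant multiple of $R(\gamma^Y)\,d\vartheta$. The last follows by differentiating (2.1). ∎

Put $\sigma=\min\{\mu/3,1/(2\Lambda)\}$. From now on $\epsilon$ is small and $\rho\ge\rho_0:=\epsilon^{-1/\sigma}$. Define
$$\ell_0^2=\epsilon^{-1/2}\rho^\sigma,\qquad\ell(t)^2=\ell_0^2+t,\qquad w=\ell^{-2}e^{\sigma(\bar r-r)}.$$
Then $\ell_0\to\infty$ as $\epsilon\to0$, and $\ell_0^4\le\rho^\mu$. Since $1+\theta\le\ell^2/\ell_0^2$, Lemma 2.1 and the bounds on $q$ give
$$w\le C\epsilon^{1/2}(\ell_0/\ell)^{3/2},\qquad e^{-2\bar r}+|\bar r'|+|\psi-1|\le C\ell^{-2},\qquad|\psi^{(j)}|\le C_j\ell^{-4}\ \ (j\ge1).\tag{2.2}$$

We write $|u|_k(p,t)$ for the parabolic Hölder norm of order $k+\frac12$ on $B_1(p)\times[t-1,t]$, intersected with the domain of $u$. On $X$ we use the metric $g_+$. On $\Sigma$ we use $e^{2\bar r(t)}\gamma$, and $D$ denotes the covariant derivative, measured in that metric. Norms on the right side of an estimate may be taken over a larger cylinder of fixed size.

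### The gauge

We use three results of Gianniotis, which pass to (1.1) by rescaling.

- **Existence** [Gi, Theorems 1.1 and 1.2]. Take a smooth family of background metrics starting at $g_0$. The Ricci–DeTurck equation, with (1.2) and with the DeTurck field vanishing on $\partial M$, has a unique short time solution in $W^{2,1}_p$, $p>n+2$. Undoing the DeTurck diffeomorphisms gives a solution of (1.1)–(1.2) that is smooth for $t>0$ and attains $g_0$ in the $C^1$ Cheeger–Gromov sense. This, with the background chosen in Lemma 2.2, is what we mean by the solution.
- **Parabolicity** [Gi, §3]. The linearized boundary conditions satisfy the complementing condition, so Solonnikov's estimates [So] apply.
- **Continuation** [Gi, Theorem 1.4]. A smooth solution continues as long as its curvature and its second fundamental form $A$ are bounded.

Write $g^T(t)=e^{2\varphi}\gamma$, and let $\Omega_t\subset X$ be the compact region bounded by the graph $\{r=\varphi(y,t)\}$. We look for diffeomorphisms $F_t:\overline M\to\Omega_t$ solving the harmonic map heat flow
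$$\partial_tF=\Delta_{g(t),g_+}F,\qquad F_t(y)=(\varphi(y,t),y)\quad\text{for }y\in\partial M.\tag{2.3}$$
On $\Omega_t$ we put
$$G=(F_t)_*g=g_++h,\qquad E=E_G,\qquad V=\partial_tF\circ F_t^{-1}.$$

**Lemma 2.2.** *For small $\epsilon$, the solution exists on $[0,3]$ and satisfies $|\varphi-\bar\varphi|\le C\ell_0^{-4}$ there. On $[1,3]$ there are diffeomorphisms solving (2.3), with*
$$|h|_k+|E|_k\le C_k\epsilon e^{-\mu r}\le C_k\epsilon^{1/2}w,\qquad|\varphi-\bar\varphi|_k\le C_k\ell_0^{-4}.$$

*Proof.* As background we use convex combinations of $g_0$ and $g_+$, equal to $g_+$ for $t\ge\frac14$. The manifolds $(\overline M,g_+)$ have uniformly bounded geometry, and $e^{-\mu r}$ changes by a bounded factor on unit balls. Solonnikov's estimates are local. Hence the linearized problem on $[0,3]$ is solvable in the uniformly local $W^{2,1}_p$ norm with weight $e^{-\mu r}$, with constants independent of $\rho$.

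Since $\rho^{-2}\le\epsilon\rho^{-\mu}$, the metric $g_+$ solves the Ricci–DeTurck problem up to errors $O(\epsilon e^{-\mu r})$. The contraction principle gives a solution within $C\epsilon e^{-\mu r}$ of $g_+$ on $[0,3]$. Schauder estimates give the same bound for all derivatives on $[\frac12,3]$. We normalize the DeTurck diffeomorphisms to be the identity at $t=\frac12$, so these bounds also hold for $g(t)-g_+$.

Start (2.3) at $t=\frac12$ from a map that has the required boundary values and differs from the inclusion by $O(\epsilon\rho^{-\mu})$ in a unit collar. The same argument for this Dirichlet problem shows that on $[1,3]$ the map $F_t$ is within $C_k\epsilon e^{-\mu r}$ of the inclusion in $C^k$. Finally, $\bar\varphi-\log\rho=O(\rho^{-2})$ on $[0,3]$ with all derivatives, and $\rho^{-\mu}\le\ell_0^{-4}$. ∎

### The a priori assumption

Let $K\ge1$ be a constant to be chosen. We assume that $g$ and the diffeomorphisms $F_t$ exist on $[1,T]$, where $3\le T<T_1$, and that
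$$|h|_2+|E|_2\le Kw,\qquad|\varphi-\bar\varphi|+\ell|D(\varphi-\bar\varphi)|+\ell^{5/4}\big(|D^2\varphi|_1+|\varphi_t|_1\big)\le1.\tag{2.4}$$
Constants written $C_K$, or implied by $O_K$, may depend on $K$. The others do not, provided $\epsilon$ is small depending on $K$. By (2.4), $|D\varphi|_2\le C\ell^{-1}$, and $w$ is comparable to $\ell^{-2}$ on $\partial\Omega_t$.

Let $\beta u=\operatorname{div}u-\frac12d\operatorname{tr}u$. Let $H'u$ be the linearized mean curvature of $\partial\Omega_t$, and $\mathring u^T$ the trace-free tangential part of $u$. All three are taken with respect to $g_+$.

The metric $G$ solves the Ricci–DeTurck equation $\partial_tG=-2E-\mathcal L_VG$ with background $g_+$. The tensor $E$ satisfies $\partial_tE+(\Delta_L^G+2m)E+\mathcal L_VE=0$ and the Bianchi identity $\beta_GE=0$. Therefore
$$|\partial_th+Lh|_0+|\partial_tE+LE|_0+|\beta h+V^\flat|_1+|\beta E|_1\le C_Kw^2.\tag{2.5}$$
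Differentiating (1.2) in $t$ gives $E^T=-\varphi_tG^T$ and $H'_G(E)=-m\psi'/2$. Hence
$$|\mathring E^T|_2+|H'E|_1\le C_K\ell^{-4}.\tag{2.6}$$
With $\nu$ the unit normal, the Gauss equation becomes the exact identity
$$m\varphi_t+E(\nu,\nu)=m(m-1)(\psi^2-1)-R(e^{2\varphi}\gamma)-|\mathring A|^2.\tag{2.7}$$
The trace-free second fundamental form of the graph is $O(|D^2\varphi|+|D\varphi|^2+e^{-2r}+|h|+|\nabla h|)$, and likewise in the norm $|\cdot|_1$. Thus $|\mathring A|_1\le C\ell^{-5/4}$, and
$$|\varphi_t|_1+|\Delta_\varphi\varphi|_1\le C(|E|_2+\ell^{-2}).\tag{2.8}$$

On the boundary we have $V=\varphi_t\partial_r$, $G^T=e^{2\varphi}\gamma$ and $H_G=m\psi$. Computing the induced metric and the mean curvature of the graph in $g_+$, we obtain
$$\begin{aligned}\beta h&=-\varphi_t\,dr+O_K(\ell^{-3}),\qquad h^T=-d\varphi\otimes d\varphi-e^{2r}(\gamma_r-\gamma),\\H'h&=m(\psi-1)+\Delta_\varphi\varphi+\tfrac{m-2}2e^{-2\varphi}|d\varphi|_\gamma^2-\tfrac12\operatorname{tr}_{\gamma_r}\partial_r\gamma_r+O_K(\ell^{-3}),\end{aligned}\tag{2.9}$$
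with errors measured in $|\cdot|_1$.

Finally, flatten the boundary by $s=r-\varphi$, keeping tensor components in a fixed frame. Since $|D\varphi|_2+|\varphi_t|_1$ is small, the local Schauder estimate holds uniformly for $t\ge3$:
$$|u|_2\le C\big(\sup|u|+|\partial_tu+Lu|_0+|\beta u|_1+|\mathring u^T|_2+|H'u|_1\big).\tag{2.10}$$
Here the supremum is local, and the last three terms are taken on the boundary.

## 3. Liouville theorems for the linearized flow

Write $\mathbb H^n=(\mathbb R\times\mathbb R^m,dr^2+e^{2r}dy^2)$, and let $\mathbb H_-=\{r\le0\}$ be a horoball. An *ancient solution* on $X$, $\mathbb H^n$ or $\mathbb H_-$ is a solution of $\partial_tu+Lu=0$ for $t\le0$ with $\sup e^{\sigma r}|u|_2<\infty$. Recall that $0<\sigma\le\frac13$.

**Lemma 3.1.** *Every ancient solution on $X$ or on $\mathbb H^n$ vanishes.*

*Proof.* Fix $\lambda\in(\frac m2-\sigma,\frac m2)$. For the Lipschitz weights $\omega$ used below,
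$$\tfrac12\tfrac d{dt}\|\omega u\|_{L^2}^2=-(L(\omega u),\omega u)_{L^2}+\big\||\nabla\omega|u\big\|_{L^2}^2.$$
The essential spectrum of $L$ is $[m^2/4,\infty)$ [Lee, Proposition D]. On $\mathbb H^n$ this is the whole spectrum, by homogeneity.

On $\mathbb H^n$, take $\omega=e^{-\lambda d}$, where $d$ is the distance to a point. The integral of $e^{-2\sigma r}$ over the sphere of radius $d$ is $O(e^{(m-2\sigma)d})$, so $\|\omega u\|_{L^2}$ is bounded on $(-\infty,0]$. It also decays exponentially in $t$, so it is zero.

On $X$, take $\omega_j=\min\{1,e^{-\lambda(r-j)}\}$. Choose $\lambda^2<\lambda_1<m^2/4$. By the location of the essential spectrum, $L\ge\lambda_1-C\mathbf 1_{X_0}$ for some compact set $X_0$. Hence
$$\tfrac d{dt}\|\omega_ju\|_{L^2}^2\le-2(\lambda_1-\lambda^2)\|\omega_ju\|_{L^2}^2+C(u).$$
Each $\|\omega_ju\|_{L^2}$ is bounded on $(-\infty,0]$, so this inequality bounds it independently of $j$. Thus $\|u\|_{L^2}$ is bounded. Letting $j\to\infty$ in the energy identity, strict stability gives exponential decay, and $u=0$. ∎

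**Lemma 3.2.** *Let $f\le Ce^{-\sigma r}$ be a subsolution of the heat equation on $\mathbb H_-\times(-\infty,0]$. If $f\le0$ on $\{r=0\}$, or if $f_r+mf\le0$ there, then $f\le0$.*

*Proof.* For small $\eta>0$, the function $\Phi=e^{-\eta t-r/2}(1+e^{-2r}+|y|^2)^\eta$ satisfies $(\partial_t-\Delta)\Phi>0$ and $\Phi_r+m\Phi>0$. So $f/\Phi$ has no positive maximum. But $f_+/\Phi\to0$ at infinity. ∎

On $\mathbb H^n$ we use the orthonormal frame $\partial_r$, $e_i=e^{-r}\partial_{y_i}$. It is parallel in $r$, and $\nabla_{e_i}\partial_r=e_i$, $\nabla_{e_i}e_j=-\delta_{ij}\partial_r$. Put
$$a=u_{rr},\qquad b_i=u_{ri},\qquad z=\sum_iu_{ii},\qquad\tau=\operatorname{tr}u=a+z.$$
Then $-Lu=\Delta u+2u-2\tau g$, and
$$(\beta u)_r=a_r+e_i(b_i)+ma-z-\tfrac12\tau_r,\qquad2H'u=z_r-2e_i(b_i)-ma,$$
$$\Delta a=(\Delta u)_{rr}+4\big((\operatorname{div}u)_r-a_r\big)-2ma+2z.$$
Subscripts on $a,z,\tau$ denote derivatives. Combining these formulas gives, for any $u$,
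$$\begin{aligned}\operatorname{tr}(\partial_tu+Lu)&=(\partial_t-\Delta+2m)\tau,\\(\partial_tu+Lu)_{rr}-4(\beta u)_r&=e^{-2r}\big[(\partial_t-\Delta)(e^{2r}a)+2\partial_r(e^{2r}\tau)\big],\\2H'u+2(\beta u)_r&=a_r+(m+2)a-2\tau\qquad\text{on }\{r=0\}.\end{aligned}\tag{3.1}$$

**Theorem 3.3.** *Let $u$ be an ancient solution on $\mathbb H_-$ with $\beta u=0$, $\mathring u^T=0$ and $H'u=0$ on the boundary. Then $z|_{r=0}$ is constant in $y$ and $t$. If this constant is zero, then $u=0$.*

*Proof.* By Schauder estimates, all derivatives of $u$ are $O(e^{-\sigma r})$. The form $\beta u$ solves $(\partial_t+\nabla^*\nabla+m)\beta u=0$. So it vanishes identically, by Kato's inequality and Lemma 3.2. Hence the three expressions in (3.1) vanish.

The linearization of $E_g$ in the direction $u$ is now $\frac12Lu=-\frac12\partial_tu$. Since $u^T=\frac zmg^T$ and $H'u=0$, the linearized Gauss equation is
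$$(z-a)_t=\tfrac{2(m-1)}m\Delta_yz\qquad\text{on }\{r=0\}.\tag{3.2}$$

Call $u$ *oscillatory* if its Fourier transform in $y$ vanishes in a fixed neighborhood of the origin. In Steps 1 and 2 we assume that $u$ is oscillatory or independent of $y$.

*Step 1: a contraction estimate.* Let $\omega=e^{\eta t}(1+\eta^2|y|^2)^{-m}$, with $\eta>0$ small. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\omega^2dy\,dt)$ on $\mathbb R^m\times(-\infty,0]$. An oscillatory function $f$ with bounded derivatives satisfies
$$\|f\|\le C\|\nabla_yf\|,\qquad\|\nabla_yf\|\le C\|\Delta_yf\|,\tag{3.3}$$
where $C$ depends on the neighborhood but not on $\eta$. Indeed, $f=\sum k_i*\partial_if$ and $\partial_if=k_i*\Delta_yf$ for integrable, rapidly decaying kernels $k_i$.

Since $|\nabla_y\log\omega|\le C\eta$, integration by parts and (3.3) give, in both cases and for small $\eta$,
$$\langle f,f_t-e^{-2r}\Delta_yf\rangle\ge-\eta\|f\|^2.\tag{3.4}$$

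Recall that $\Delta=\partial_r^2+m\partial_r+e^{-2r}\Delta_y$ on functions. By (3.1) and (3.4), the function $N(r)=\|\tau(r)\|$ satisfies $N''+mN'\ge(2m-\eta)N$ where it is positive. Also $N=O(e^{-\sigma r})$. Fix $\kappa'\in(1,\kappa)$. For small $\eta$, comparison gives
$$\|\tau(r)\|\le e^{\kappa'r}\|\tau(0)\|.\tag{3.5}$$

Put $\tilde a=e^{2r}a$ and $U=e^{mr}\tilde a$, and define
$$\mathcal E=\int_{-\infty}^0\|U_r\|^2e^{-mr}dr=\int_{-\infty}^0\|\tilde a_r\|^2e^{mr}dr+m\|a(0)\|^2.$$
By (3.1), $\tilde a_t=\Delta\tilde a-2\partial_r(e^{2r}\tau)$, and $\tilde a_r+m\tilde a=2\tau$ at $r=0$. Pairing with $U$ and integrating by parts in $r$ gives
$$\int e^{mr}\langle\tilde a,\tilde a_t-e^{-2r}\Delta_y\tilde a\rangle\,dr+\mathcal E=2\int e^{2r}\langle\tau,U_r\rangle\,dr.$$
Hardy's inequality gives $\int\|\tilde a\|^2e^{mr}dr\le4m^{-2}\mathcal E\le\mathcal E$. With (3.4), (3.5) and the Cauchy–Schwarz inequality, we obtain
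$$m\|a(0)\|^2\le\mathcal E\le\frac{4\,\|\tau(0)\|^2}{(1-\eta)^2(m+4+2\kappa')}.\tag{3.6}$$
Now $m(m+4+2\kappa')>16$, because $m\ge2$ and $\kappa'>1$. So $\|a(0)\|\le k_0\|\tau(0)\|$ for all small $\eta$, with a fixed $k_0<\frac12$. Put $k_1=k_0/(1-k_0)<1$. Since $\partial_tu$ satisfies the same hypotheses as $u$,
$$\|a\|\le k_1\|z\|,\qquad\|a_t\|\le k_1\|z_t\|\qquad\text{at }r=0.\tag{3.7}$$

*Step 2: if $z|_{r=0}=0$, then $u=0$.* By (3.5)–(3.7), $a=\tau=0$ everywhere. The remaining equations for the components are
$$\partial_rb_i+(m+1)b_i+e_j(u_{ij})=0,\qquad\partial_tb_i=\Delta b_i-2e_j(u_{ij})-(m+1)b_i,$$
$$\partial_tu_{ij}=\Delta(u_{ij})+2e_i(b_j)+2e_j(b_i),$$
with $u_{ij}=0$ at $r=0$. By the first two, $f=e^rb_i$ solves the heat equation with $f_r+mf=0$ at $r=0$. Lemma 3.2 gives $b=0$, and then $u_{ij}=0$.

*Step 3: oscillatory solutions vanish.* Pair (3.2) with $z_t$, use (3.7), and integrate by parts. At $r=0$ this gives
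$$(1-k_1)\|z_t\|^2\le\tfrac{2(m-1)}m\langle\Delta_yz,z_t\rangle\le C\eta\big(\|\nabla_yz\|^2+\|z_t\|^2\big).$$
By (3.2), (3.3) and (3.7), we also have $\|z\|+\|\nabla_yz\|\le C\|z_t\|$. For small $\eta$ it follows that $z|_{r=0}=0$, so $u=0$ by Step 2.

*Step 4.* Let $u$ be general. If $\chi(y)$ is a Schwartz function with $\hat\chi=1$ near $0$, then $u-\chi*u$ is an oscillatory solution, so it vanishes. Hence the Fourier transform of $u$ in $y$ is supported at the origin. Being bounded in $y$, $u$ is independent of $y$. Now (3.2) gives $z_t=a_t$ at $r=0$, and (3.7) gives $z_t=0$ there. The last assertion is Step 2. ∎

**Corollary 3.4.** *Let $u$ be an ancient solution on $\mathbb H_-$ whose boundary data $\mathbf d=(\beta u,u^T,H'u)$ have constant components. Then the components of $u$ depend only on $r$, and $|u|\le C(m,\sigma)|\mathbf d|e^{-\sigma r}$.*

*Proof.* By Theorem 3.3, the map $u\mapsto\mathbf d$ is injective on the space of such solutions. This space is therefore finite dimensional, and each element equals its translates. ∎

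## 4. Asymptotic behavior of the boundary metric

Throughout this section we assume (2.4).

**Lemma 4.1.** *There are functions $I_1,I_2,f_0$ on $\Sigma\times[1,T]$ such that*
$$\varphi_t=\mathcal Y(\varphi)+\partial_tI_1+\Delta_\varphi I_2+f_0,\qquad|I_i|_2\le C_K\ell^{-2},\qquad|f_0|_0\le C_K\ell^{-5/2}.$$
*Moreover, $|I_i|_2\le C\ell_0^{-4}$ on $[1,3]$.*

*Proof.* Let $\tau=\operatorname{tr}_{g_+}E$ and $a=E(\partial_r,\partial_r)$. Multiply both by a fixed cutoff supported in $\{r>r_0\}$ and equal to $1$ for $r\ge r_0+1$.

Use normal coordinates for $\gamma$. On a unit ball, $g_+$ differs from the hyperbolic metric by $O(e^{-2r})$ in every $C^k$. By (2.5), the right sides of the first two identities in (3.1), with $\Delta_\gamma$ in place of $\Delta_y$, are therefore $O_K(w^2+e^{-2r}w)$ in $|\cdot|_0$.

Now use the variables $(s,y,t)$, where $s=r-\varphi\le0$, and extend $\tau$ and $a$ by zero to all $s\le0$. The change of variables produces errors bounded by
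$$C\big(|\varphi_t|_0+e^{-s}|D\varphi|_0+e^{-2s}(|D\varphi|_0^2+|D^2\varphi|_0)\big)|E|_2.$$
Put $\Box=\partial_t-\partial_s^2-m\partial_s-e^{-2s}\Delta_\varphi$. Since $w\le C\ell^{-2}e^{-\sigma s}$, both of the expressions
$$\Box\tau+2m\tau,\qquad e^{-2s}\big[\Box(e^{2s}a)+2\partial_s(e^{2s}\tau)\big]\tag{4.1}$$
are $O_K(\ell^{-3}e^{-(2+\sigma)s})$. Here and below, errors are measured in $|\cdot|_0$ in the variables $(y,t)$. At $s=0$, (2.5), (2.6), (3.1) and $|D\varphi|_2\le C\ell^{-1}$ give
$$a_s+(m+2)a-2\tau=O_K(\ell^{-3}).\tag{4.2}$$

Multiply the second expression in (4.1) by $e^{(m+2)s}$, integrate over $s\le0$, and use (4.2):
$$\partial_t\!\int e^{(m+2)s}a-\Delta_\varphi\!\int e^{ms}a+m\,a|_{s=0}-2m\!\int e^{(m+2)s}\tau=O_K(\ell^{-3}).$$
Next let $\omega=\frac14(e^{(m+2)s}-e^{(m+\kappa)s})$. Then $\omega''-m\omega'-2m\omega=e^{(m+2)s}$, $\omega(0)=0$ and $\omega'(0)=(2-\kappa)/4$. Multiplying the first expression in (4.1) by $\omega$ and integrating gives
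$$\partial_t\!\int\omega\tau-\Delta_\varphi\!\int e^{-2s}\omega\tau+\frac{2-\kappa}4\,\tau|_{s=0}-\int e^{(m+2)s}\tau=O_K(\ell^{-3}).$$
Since $m+\kappa-2>1\ge\mu>\sigma$, all these integrals are $O_K(\ell^{-2})$ in $|\cdot|_2$. By Lemma 2.2 they are $O(\ell_0^{-4})$ on $[1,3]$.

Write $\equiv$ for equality modulo terms $\partial_tI_1+\Delta_\varphi I_2+f_0$ with the stated bounds. Eliminating $\int e^{(m+2)s}\tau$ gives $a\equiv(1-\frac\kappa2)\tau$ at $s=0$. There we also have $\tau-a\equiv-m\varphi_t$ and $a\equiv E(\nu,\nu)$. Hence
$$E(\nu,\nu)\equiv-\frac{2-\kappa}\kappa\,m\varphi_t.$$
Insert this into (2.7). Since $|\mathring A|^2=O(\ell^{-5/2})$ and $\psi^2-1=2(\psi-1)+O(\ell^{-4})$, we get
$$\frac{2m(\kappa-1)}\kappa\,\varphi_t\equiv2m(m-1)(\psi-1)-R(e^{2\varphi}\gamma).$$
As $\alpha=(m-1)\kappa/(\kappa-1)$, this says that $\varphi_t\equiv\mathcal Y(\varphi)$. ∎

Our bounds for $\partial_tI_1$ and $\Delta_\varphi I_2$ are as large as the main terms. We now use the fact that these two terms are derivatives.

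**Theorem 4.2.** *On $[1,T]$,*
$$|\varphi-\bar\varphi|+\ell|D(\varphi-\bar\varphi)|+\ell^{5/4}\big(|D^2\varphi|_1+|\varphi_t|_1\big)\le C_K\ell_0^{-1/4}.\tag{4.3}$$
*Moreover, if $1\le N\le\min\{t-3,\ell(t)^2/2\}$, then*
$$\Big|\frac1N\int_{t-N}^t(\varphi_t-\bar\varphi_t)\Big|\le C_K\ell(t)^{-2}\big(\ell_0^{-1/4}+N^{-3/4}\big).\tag{4.4}$$

*Proof.* Let $\xi=\varphi-\bar\varphi$ and $\mathcal H=\partial_t-\frac\alpha m\Delta_\varphi$. By (2.1) and Lemma 4.1,
$$\mathcal H\xi-B\cdot D\xi-c\,\xi=\partial_tI_1+\Delta_\varphi I_2+f_0,\tag{4.5}$$
where
$$B\cdot D\xi=\frac{\alpha(m-2)}{2m}e^{-2\varphi}\langle d\varphi+d\bar\varphi,d\xi\rangle_\gamma,\qquad c=\frac{\alpha R(\bar\gamma)}{2m(m-1)}\cdot\frac{1-e^{-2\xi}}\xi.$$
Thus $|B|_0\le C\ell^{-1}$, $|c|_0\le C\ell^{-2}$ and $c\le CR(\bar\gamma)_+$.

On $[1,3]$ the functions $\xi,I_1,I_2$ are $O(\ell_0^{-4})$. Keeping the coefficients fixed, we multiply them by a cutoff that vanishes for $t\le2$ and equals $1$ for $t\ge3$. Equation (4.5) persists, with the same bound for $f_0$.

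A *large cylinder* is a set $B_\ell(y)\times[t-\ell^2/2,t]$, where $\ell=\ell(t)$. Since $\ell\le Ce^{\bar r}$, it has bounded geometry after rescaling to unit size. The rescaled operator $\mathcal H$ is uniformly parabolic with Lipschitz coefficients, because $|D\varphi|\le C\ell^{-1}$ and $|\varphi_t|\le C_K\ell^{-2}$. We write $[\,\cdot\,]_\lambda$ for the parabolic Hölder seminorm on a large cylinder, before rescaling. All unknowns below vanish for $t\le2$, so the initial time causes no loss.

*The corrector.* Solve
$$\mathcal HJ+\ell^{-2}J=I_2+\tfrac\alpha mI_1,\qquad J=0\text{ for }t\le2.$$
The maximum principle gives $|J|\le C_K$. The right side and its seminorm $[\,\cdot\,]_{1/2}$ are $O_K(\ell^{-2})$. The Schauder estimate on large cylinders therefore gives
$$\ell^2|D^2J|+\ell^{5/2}[D^2J]_{1/2}\le C_K\ell^{1/2}.$$
Put $v=I_1+\Delta_\varphi J$. Since $[\partial_t,\Delta_\varphi]=-2\varphi_t\Delta_\varphi$,
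$$\mathcal Hv=\partial_tI_1+\Delta_\varphi I_2-(\ell^{-2}+2\varphi_t)\Delta_\varphi J.$$
The bounds for $J$, and the Schauder estimate for this equation on unit cylinders, give
$$[v]_{1/2}\le C_K\ell^{-2},\qquad|v|_2\le C_K\ell^{-3/2}.\tag{4.6}$$

*The corrected unknown.* The function $\phi=\xi-v$ satisfies
$$\mathcal H\phi-B\cdot D\phi-c\,\phi=f,\qquad|f|_0\le C_K\ell^{-5/2},\tag{4.7}$$
where $f=f_0+(\ell^{-2}+2\varphi_t)\Delta_\varphi J+B\cdot Dv+cv$. By Lemma 2.1, $\int\max c_+\,dt\le C$. So the maximum principle gives
$$|\phi|\le C_K\int_0^\infty\ell^{-5/2}dt\le C_K\ell_0^{-1/2}.$$
The $W^{2,1}_p$ estimate on large cylinders, with $p$ large, now gives
$$\ell|D\phi|+\ell^{5/4}[D\phi]_{1/4}\le C_K\ell_0^{-1/2}.$$
Together with (4.6), this shows that $[B]_{1/4}\le C_K\ell^{-5/4}$. Also $[c]_{1/4}\le C_K\ell^{-9/4}$ and $[f]_{1/4}\le C_K\ell^{-5/2}$. The Schauder estimate with exponent $\frac14$ on large cylinders yields
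$$\ell^2\big(|D^2\phi|+|\phi_t|\big)\le C_K\ell_0^{-1/4}.\tag{4.8}$$

Since $\xi=\phi+v$, estimate (4.4) follows from (4.8) and the first bound in (4.6). We have also bounded the first two terms of (4.3), and shown that $|D^2\varphi|\le C_K\ell^{-3/2}$. By (2.8), $|\varphi_t|_1+|\mathcal H\varphi|_1\le C_K\ell^{-2}$. Apply the Schauder estimate on unit cylinders to $\varphi$ minus its affine Taylor polynomial in normal coordinates. This gives $|D^2\varphi|_1\le C_K\ell^{-3/2}$ and completes the proof of (4.3). ∎

## 5. Long time existence

**Theorem 5.1.** *There is a constant $C_1$, independent of $K$, such that (2.4) implies*
$$|h|_2+|E|_2\le C_1w$$
*when $\epsilon$ is small depending on $K$. Moreover, for fixed $K$ and $S$, and with $s=r-\varphi$,*
$$\sup_{1\le t\le T}\ \ell^2\,\big\|V-\varphi_te^{\kappa s}\partial_r\big\|_{C^1(\{-S\le s\le0\})}\to0\qquad\text{as }\epsilon\to0,\tag{5.1}$$
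*uniformly over all solutions satisfying (2.4).*

*Proof.* Take any sequence of solutions satisfying (2.4) with $\epsilon_j\to0$, and any points $(p_j,t_j)$. We show that along a subsequence, $(|h|+|E|)/w$ at $(p_j,t_j)$ has a limit bounded by a constant independent of $K$ and of the sequence.

Translate $t_j$ to $0$ and divide $h$ and $E$ by $w(p_j,t_j)$. By (2.2), (2.4) and (2.5), a subsequence converges in $C^2_{\rm loc}$ to ancient solutions $h_\infty$ and $E_\infty$. If $t_j$ stays bounded, Lemma 2.2 shows that the limits vanish on an initial time interval, and we extend them by zero. Passing to a subsequence, there are three cases.

- If $r(p_j)$ is bounded, the limit space is $X$.
- If $r(p_j)\to\infty$ and $\bar r(t_j)-r(p_j)\to\infty$, it is $\mathbb H^n$.
- If $\bar r(t_j)-r(p_j)$ is bounded, it is $\mathbb H_-$.

In the first two cases, $h_\infty=E_\infty=0$ by Lemma 3.1.

In the third case, we normalize by $\ell(t_j)^{-2}$ instead. By (2.5) and (2.6), Theorem 3.3 applies to $E_\infty$. Since $E^T=-\varphi_tG^T$, the function $\ell^2\varphi_t$ converges locally to a constant $c_\infty$.

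If $t_j$ is bounded, then $c_\infty=0$. Otherwise, pass to the limit in (4.4) and then let $N\to\infty$. Since $|\bar\varphi_t|\le C\ell^{-2}$, we obtain $|c_\infty|\le C$, independently of $K$. By Corollary 3.4, $E_\infty$ depends only on $r$ and $|E_\infty|\le Ce^{-\sigma r}$.

The quantities $\ell D\varphi$, $\ell^2(\psi-1)$ and $\ell^2e^{-2\varphi}$ are bounded by $C$ and converge locally to constants. By (2.7), the same is now true of the limit of $\ell^2\Delta_\varphi\varphi$. So (2.9) shows that the boundary data of $h_\infty$ are constant and bounded by $C$. Corollary 3.4 gives $|h_\infty|\le Ce^{-\sigma r}$.

We conclude that $|h|+|E|\le Cw$ for small $\epsilon$. Applying (2.10) to $E$, with (2.5) and (2.6), gives $|E|_2\le Cw$. Applying it to $h$, with (2.5), (2.8) and (2.9), gives $|h|_2\le Cw$. On $[1,3]$ these bounds follow from Lemma 2.2.

For (5.1), return to the third case. There $\ell^2V^\flat\to-\beta h_\infty$ in $C^1_{\rm loc}$. Both $-\beta h_\infty$ and $c_\infty e^{\kappa r}dr$ are annihilated by $\partial_t+\nabla^*\nabla+m$, and they agree on the boundary. By Lemma 3.2 they are equal. As the sequence was arbitrary, (5.1) follows. ∎

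*Proof of Theorem 1.1.* Fix $K=2C_1+1$ and take $\epsilon$ small. By Lemma 2.2, (2.4) holds on $[1,3]$. By Theorems 4.2 and 5.1, whenever (2.4) holds on $[1,T]$, it holds there with half the constants. It therefore holds on a slightly longer interval.

Suppose that it holds on $[1,T)$ with $T<T_1$. Then the curvature and second fundamental form of $g$ are bounded, so $g$ extends smoothly past $T$. The maps $F_t$ are uniformly bi-Lipschitz. Hence the harmonic map heat flow also extends smoothly past $T$, and consists of diffeomorphisms onto $\Omega_t$.

Thus (2.4) holds on $[1,T_1)$. By (4.3) and Lemma 2.2, $|\varphi-\bar\varphi|\le C\ell_0^{-1/4}\le\delta/2$ on $[0,T_1)$ for small $\epsilon$. ∎

## 6. Convergence of the solution to the problem (1.1)–(1.3)

*Proof of Theorem 1.2.* We apply the preceding sections with $\theta_1=\infty$. By (2.2), (2.4) and interior estimates, $h\to0$ in $C^\infty_{\rm loc}(X)$, and the domains $\Omega_t$ exhaust $X$. Since $g=F_t^*(g_++h)$, it remains to show that $F_t$ converges to a diffeomorphism $M\to X$. The main point is that no interior point follows the boundary to infinity.

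*Step 1: decay of $V$.* Differentiate (2.3) in $t$. The term containing the time derivative of the Christoffel symbols vanishes by the Bianchi identity. Since $\mathrm{Ric}_{g_+}=-mg_+$ and $h$ is small, the Bochner formula gives, where $V\neq0$,
$$(\partial_t-\Delta_g)|V|\le-\tfrac32|V|+2|E||\nabla dF|\le-\tfrac32|V|+C\ell_0^3\ell^{-3}.$$
Here we used $|\nabla dF|\le C|\nabla h|$ and (2.2).

For a function $\Phi$ on $X$, we have $(\partial_t-\Delta_g)(\Phi\circ F)=-G^{ij}\nabla_i\nabla_j\Phi$. Fix $\lambda\in(0,1)$ so small that $|G^{ij}\nabla_i\nabla_je^{\lambda r}|\le e^{\lambda r}$. On the boundary, $|V|=|\varphi_t|\le C\ell^{-2}$. The maximum principle gives
$$|V|\le C\ell^{-2}e^{\lambda(r-\bar r)}+C\ell_0^3\ell^{-3}.\tag{6.1}$$

*Step 2: interior points stay bounded.* Let $\chi(s)$ be a cutoff equal to $1$ for $s\ge-S$ and to $0$ for $s\le-S-1$. On the interior of $\Omega_t$, define
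$$P=r-\kappa^{-1}\chi(s)\log(1-e^{\kappa s})\ge r.$$
A dot denotes the derivative along a trajectory $t\mapsto F_t(p)$.

The function $\dot s=V(r-\varphi)-\varphi_t$ vanishes identically on $\{s=0\}$. Hence (5.1) gives, on $\{s\ge-S-1\}$ and as $\epsilon\to0$,
$$\dot r=\varphi_te^{\kappa s}+o(1)\ell^{-2},\qquad\dot s=-(1-e^{\kappa s})\big(\varphi_t+o(1)\ell^{-2}\big).$$
On $\{s\ge-S\}$ the main terms cancel:
$$\dot P=\dot r+\frac{e^{\kappa s}}{1-e^{\kappa s}}\,\dot s=o(1)\ell^{-2}.$$
Elsewhere, these formulas and (6.1) give $|\dot P|\le Ce^{-\lambda S}\ell^{-2}+C\ell_0^3\ell^{-3}$. Choose $S$ large and then $\epsilon$ small. Then everywhere
$$|\dot P|\le\tfrac14\ell^{-2}+C\ell_0^3\ell^{-3}.$$

From now on the solution is fixed, and constants may depend on it. For $p$ in a compact subset of $M$, integration gives $r(F_t(p))\le\frac12\log\ell+C$. Since $e^{-\bar r}\le C\ell^{-1}$, (6.1) gives $|V|\le C\ell^{-2-\lambda/2}$ along these trajectories. This is integrable in $t$. So the trajectories remain in a compact subset of $X$ and converge uniformly.

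*Step 3: the limit map.* On a compact subset of $X$, we have $|V|\le C\ell^{-2-\lambda}$ by (6.1), and all derivatives of $V$ are bounded for large $t$. By interpolation, every $C^k$ norm of $V$ there is integrable in time. By Gronwall's inequality, $F_t$ converges in $C^\infty_{\rm loc}(M)$ to an injective local diffeomorphism $F_\infty$.

Let $x\in X$. Choose $t_1$ so that $\overline B_1(x)$ lies in the interior of $\Omega_t$ for $t\ge t_1$, and $\int_{t_1}^\infty\sup_{B_1(x)}|V|\,dt<1$. For $t\ge t_1$, the points $F_t^{-1}(x)$ then lie in the compact set $F_{t_1}^{-1}(\overline B_1(x))\subset M$. Any limit point is mapped to $x$ by $F_\infty$. Thus $F_\infty$ is onto, and $g(t)\to F_\infty^*g_+$. ∎

*Proof of Corollary 1.3.* Take $q=0$. As in Lemma 2.1, $t^{-1}\bar\gamma(t)$ converges smoothly to the stated metric. Hence the coefficient $c$ in (4.7) satisfies $c\le-c_0/t$ for large $t$, with $c_0>0$. Since $f=O(t^{-5/4})$, the maximum principle gives $\phi\to0$ uniformly. By (4.6), $\varphi-\bar\varphi=\phi+v\to0$. ∎

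## 7. Discussion and some open problems

Our results are local: the initial metric is close to a large piece of a given Einstein metric. The following questions are not settled here.

1. When the inequality (1.4) is reversed, we follow the solution only until the boundary has shrunk by a prescribed large factor. We do not prove that it cannot expand again. On the ball, does it become extinct in finite time? What happens when equality holds in (1.4)?

2. Does Theorem 1.2 hold for a constant $\psi>1$? The boundary should then expand exponentially, in which case our weight $w$ would not remain small.

3. On a compact $3$-manifold whose interior is convex cocompact hyperbolic, does a flow with surgery under the conditions (1.2) find the hyperbolic metric with conformal boundary $[\gamma]$ from general initial data?
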